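\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\peak}{peak}
\DeclareMathOperator{\bbox}{box}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Succinct Encodings for Range Maximum Queries\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits are needed to answer range maximum queries (RMQ) on an array that is no longer available. For an $m\times n$ array with $m\le n$, the answer is known to be $\Theta(mn\log m)$, with an undetermined constant and linear-time queries [Brodal et al., ESA 2013]. A recent encoding achieves constant query time with $\Oh(mn(\log m+\log\log n)\log\log n)$ bits [Gawrychowski et al., 2026].
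We determine the exact leading term, for every shape and every fixed dimension, and attain it with constant query time. If the array has $N$ entries and $M$ is the product of all side lengths except the largest, then $N\log_2 M\pm\Oh(N)$ bits are necessary and sufficient, and $N\log_2M+\Oh(N\log^{2/3}M\log\log M)$ bits support queries in $\Oh(1)$ time. We also determine the space needed for range top-$k$ queries to within $\Oh(N)$ bits for every $k$, and answer them in $\Oh(k)$ time within asymptotically optimal space.
\end{abstract}

\section{Introduction}

A \emph{range maximum query} (RMQ) specifies an axis-parallel box in an array and asks for the position of its largest entry; the version with minima is equivalent. A \emph{range top-$k$ query} asks for the positions of the $k$ largest entries. An \emph{encoding} is a data structure that answers such queries after the array has been discarded.

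Two questions arise for any encoding problem. The first is to find its \emph{effective entropy}~\cite{Golin}, the binary logarithm of the number of inputs that the queries can tell apart. The second is to build a \emph{succinct} encoding, whose size matches the effective entropy up to lower-order terms and which answers queries quickly. For RMQ, both have long been answered in one dimension. In this paper we answer them in all fixed higher dimensions.

\subsection{Previous results}

\paragraph{1D case.}
The effective entropy of RMQ on $n$ entries is $2n-\Theta(\log n)$, and Fischer and Heun~\cite{FH} support constant-time queries with $2n+o(n)$ bits. For top-$k$ queries, Grossi et al.~\cite{Grossi} achieve $\Oh(k)$ time with $\Oh(n\log k)$ bits, and Gawrychowski and Nicholson~\cite{GN} found the leading term of the effective entropy for $k=o(n)$.

\paragraph{2D case.}
Consider an $m\times n$ array with $m\le n$. Extending a bound of Demaine et al.~\cite{DLW} for square arrays, Brodal, Davoodi and Rao~\cite{BDR} proved that RMQ needs $\Omega(mn\log m)$ bits, and obtained constant query time with $\Oh(mn\min\{m,\log n\})$ bits. Golin et al.~\cite{Golin} showed that the effective entropy is $5n-\Oh(\log n)$ for $m=2$. Brodal, Brodnik and Davoodi~\cite{BBD} gave an encoding of $\Oh(mn\log m)$ bits with $\Oh(mn)$ query time. The December 2026 version of their paper asks both for a smaller constant in the space and for fast queries.

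The work closest to ours is by Gawrychowski, G\'orkiewicz and Satti~\cite{GGS}. For $\kappa\in[1,\log\log n]$, they achieve query time $\Oh(\log^{1/\kappa}n)$ with $\Oh(\kappa mn(\log m+\log\log n))$ bits. For top-$k$ queries, Jo, Lingala and Satti~\cite{JLS} obtain $\Oh(k)$ time with $\Oh(mn\log n)$ bits, and an encoding of $\Oh(mn(m+\log k))$ bits without efficient queries.

\paragraph{Higher dimensions.}
Consider an $n_1\times\dots\times n_d$ array with $n_1\le\dots\le n_d$, and let
\[
 N=n_1\cdots n_d,\qquad M=n_1\cdots n_{d-1}.
\]
Yuan and Atallah~\cite{YA} answer RMQ in constant time with $\Oh(N\log N)$ bits. We are not aware of tight bounds for general shapes when $d\ge3$.

\medskip
Our main result is the following. All logarithms are binary, and hidden constants depend only on the fixed dimension $d\ge2$.

\begin{theorem}\label{thm:main}
For every integer $1\le k\le N$, there is an encoding using
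\[
 N\log(kM)+\Oh\bigl(N\log^{2/3}(kM)\,\log\log(kM)\bigr)
\]
bits that, given a box $R$ and $j\le\min\{k,|R|\}$, returns in $\Oh(j)$ time the positions of the $j$ largest entries of $R$, unsorted, and identifies the $j$-th largest. In particular, for $k=1$ it answers RMQ in $\Oh(1)$ time.
\end{theorem}

Our second result determines the effective entropy to within a constant number of bits per entry.

\begin{theorem}\label{thm:entropy}
Let $1\le k\le N$, and let $\lambda$ be the least positive integer with $\prod_{i=1}^d\lceil n_i/\lambda\rceil\le k$. The effective entropy of top-$k$ queries with sorted output is
\[
 N\log(N/\lambda)\pm\Oh(N).
\]
For RMQ, it lies between $N\log M-\Oh(N)$ and $\lceil N\log M\rceil+3N$.
\end{theorem}

Thus the RMQ encoding of Theorem~\ref{thm:main} is optimal up to a factor $1+o(1)$ as $M\to\infty$, however long the last side is. In two dimensions the right amount of space is $(1+o(1))\,mn\log m$ bits. For a square array, this is half of what it takes to write down the ranks of the entries.

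For top-$k$ queries in two dimensions, Theorem~\ref{thm:entropy} reads $N\log\min\{km,\sqrt{kN}\}\pm\Oh(N)$. In any dimension, the leading term of Theorem~\ref{thm:main} is exact when $k\le n_d/n_{d-1}$, since then $N/\lambda\ge kM/2$, and also when $k=M^{o(1)}$. For the remaining $k$ we only claim optimality up to a constant factor, which follows from $N/\lambda=\Omega(Mk^{1/d})$ and the trivial $\Omega(N)$ lower bound. The same caveat applies when $kM$ is bounded. We do not optimise the construction time.

\paragraph{Overview.}
Section~\ref{sec:reduction} reduces all queries to comparisons between \emph{mutually visible} points of a two-dimensional grid with $m$ rows. Section~\ref{sec:clusters} shows that almost all of the difficult comparisons can be confined to slightly overlapping \emph{clusters}, each meeting a number of column blocks that does not depend on the width of the grid. Section~\ref{sec:compare} builds a shallow tree of sorted lists over every cluster. A point occurs in many lists, but a typical point pays $\log m$ bits for only one of them, and its other ranks are recovered by monotone hashing. Section~\ref{sec:primitives} constructs two primitives used along the way, and Section~\ref{sec:entropy} proves Theorem~\ref{thm:entropy}.

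Mutual visibility, and the tree over columns in which every point has an origin, come from~\cite{GGS}. Our counting upper bound builds on an idea of~\cite{BBD}: delete points gradually, and name a point as one of the few neighbours of another among those that remain. Our lower bound develops the antidiagonal constructions of~\cite{DLW,BDR}. The main new ingredients are the clustering and the sharing of one label among all the lists of a point.

\section{Preliminaries}\label{sec:prelim}

We write $[i\dd j]$ for the integers from $i$ to $j$. Entries are called \emph{points}, and their values are distinct \emph{weights}. A \emph{row} of the array is a line parallel to the last axis, so there are $M$ rows. The \emph{range} of a set of points is the interval from its smallest to its largest weight. The \emph{rank} of a point in a set is its position in increasing order of weight.

We use the word RAM with words of $\Theta(\log N)$ bits. Logarithms inside asymptotic notation are taken to be at least $1$, and $\rho(x)$ abbreviates $\log^{2/3}x\,\log\log x$. We use the following standard structures. Their input-independent tables take $o(N)$ bits and are stored once.

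\begin{lemma}\label{lem:tools}
The following structures exist and have $\Oh(1)$ query time, for $U\le N^{\Oh(1)}$.
\begin{enumerate}[(i)]
\item A 1D RMQ encoding of $z$ entries~\cite{FH}, and a bit vector of length $z$ with rank and select~\cite{RRR}, each in $\Oh(z)$ bits.
\item For $z$ keys from $[0\dd U]$, a dictionary with $\Oh(\log U)$-bit values in $\Oh(z\log U)$ bits~\cite{FKS}, and a minimal perfect hash function in $\Oh(z+\log U)$ bits~\cite{HT}.
\item The Elias--Fano encoding~\cite{Elias}, giving access to a monotone sequence of $z$ integers from $[0\dd U]$ in $z\log(1+U/z)+\Oh(z+\log U)$ bits.
\end{enumerate}
\end{lemma}

We also need the monotone minimal perfect hashing of Belazzougui et al.~\cite{BBPV}, in a form sensitive to density. We include the standard argument.

\begin{lemma}\label{lem:mmph}
For a set $Z\subseteq[0\dd U]$ of $z$ keys, $\Oh(z\log\log(4+U/z)+\log U)$ bits suffice to map every key of $Z$ to its rank in $Z$ in $\Oh(1)$ time.
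\end{lemma}
\begin{proof}
Let $r=\lceil\log(2+U/z)\rceil$. Cut the universe into $\Oh(z)$ aligned segments of length $2^r$, and store their numbers of keys in unary. Within each segment, form groups of $r$ consecutive keys, the last possibly smaller. Name each group by the longest common prefix of its keys in binary; distinct groups get distinct names. Using a minimal perfect hash function, store for each key its position in its group, the number of its bits after the name, and whether the group is first in its segment. This takes $\Oh(\log r)$ bits per key. At most $z/r$ groups are not first. Using a second hash function, on their names, store their $r$-bit indices within their segments.
\end{proof}

Such bounds will be summed with the following consequence of Jensen's inequality.

\begin{observation}\label{obs:jensen}
Let $f$ be nonnegative, nondecreasing and concave on $[0,\infty)$. If $z_i>0$, $U_i\ge0$, $\sum_i z_i\le z$ and $\sum_iU_i\le U$, then $\sum_i z_if(U_i/z_i)\le zf(U/z)$.
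\end{observation}

\section{Reducing a Query to Comparisons}\label{sec:reduction}

A \emph{grid} is a two-dimensional table in which every cell is either empty or holds one point. We make no assumption about its aspect ratio.

\begin{definition}[mutual visibility]
Two points of a grid are \emph{mutually visible} if each of them is heavier than all points of its own row that lie strictly between the columns of the two points.
\end{definition}

Sections~\ref{sec:clusters}--\ref{sec:primitives} prove the following statement. In this section we derive Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:compare}
An $m\times n$ grid with $z$ points can be encoded in $z\log m+\Oh(mn\,\rho(m))$ bits so that any two mutually visible points can be compared in $\Oh(1)$ time.
\end{theorem}

The first step uses a two-level sparse table, a standard device for range queries.

\begin{lemma}\label{lem:candidates}
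There is a structure of $\Oh(N(\log\log M)^{d-1})$ bits that, given a box $R$, returns in $\Oh(1)$ time a set of $\Oh(1)$ points of $R$, called \emph{candidates}, that includes the heaviest one.
\end{lemma}
\begin{proof}
We use induction on $d$, starting from Lemma~\ref{lem:tools}(i) for $d=1$. Cut axis $i<d$ into pieces of length $g=\lceil\log(n_i+1)\rceil$. Call an interval \emph{canonical} if its length is a power of two not exceeding $2g$, or if it consists of a number of whole pieces that is a power of two. There are $\Oh(n_i\log\log n_i)$ canonical intervals. Every interval is a union of at most six of them, computable in constant time.

A \emph{slice} is obtained by fixing the last coordinate. Store the $(d-1)$-dimensional structure of every slice. For every product of $d-1$ canonical intervals, store a 1D RMQ encoding of its maxima in the $n_d$ slices. The space is as claimed. Given $R$, at most $6^{d-1}$ one-dimensional queries yield slices one of which contains the maximum. We return the candidates for the intersections of $R$ with these slices.
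\end{proof}

The second step moves the points into a grid in which the $k$ heaviest points of any box are mutually visible. We split every row by colouring its points. Storing arbitrary colours would cost another $\log k$ bits per point, so we let most colours be determined by position.

\begin{lemma}\label{lem:colour}
Let $g=k\lceil\log(2kM)\rceil$, and suppose that $g\le n_d$. The points can be placed in a $4gM\times\lceil n_d/g\rceil$ grid, and some points of every box $R$ declared \emph{eligible for $R$}, so that:
\begin{enumerate}[(i)]
\item the $k$ heaviest points of $R$ are eligible for $R$;
\item any two points eligible for $R$ are mutually visible;
\item a structure of $\Oh(N)$ bits finds the cell of a point and tests eligibility in $\Oh(1)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{rivals} of a point are the $k-1$ nearest heavier points on each side of it in its row, or all such points on a side that has fewer. Cut every row into segments of length $g$, and choose an independent uniform shift in $[0\dd g-1]$ for each segment. The \emph{default colour} of a point is its position in the segment plus the shift, modulo $g$. A point is \emph{bad} if it has the same default colour as one of its rivals. The expected number of bad points is at most $2kN/g$, and we fix shifts achieving this bound.

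Recolour the bad points, from the heaviest to the lightest, using $3g$ new colours. Each avoids the colours of its rivals and of the other points of its segment. Now place each point in the grid row given by its array row and its colour, and in the column given by its segment. No two points share a cell. The shifts, a bit vector marking the bad points, and their new colours take $\Oh(N)$ bits. So do 1D RMQ encodings of all grid rows, in which empty cells count as lighter than all points.

Let the last-coordinate interval of $R$ start in segment $c_1$ and end in segment $c_2$. A point $p\in R$ is eligible if it is heavier than every other point of its grid row in the columns $[c_1+1\dd c_2-1]$. This is tested with one RMQ, and (ii) is immediate. If $p$ is not eligible, then $R$ contains a heavier point of the same array row and colour. That point is not a rival of $p$, so $R$ contains at least $k$ points heavier than $p$. This proves (i).
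\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Store the structures of Lemmas~\ref{lem:candidates} and~\ref{lem:colour}, and apply Theorem~\ref{thm:compare} to the grid, which has $N$ points and $\Oh(N)$ cells. The space is $N\log(kM)+\Oh(N\rho(kM))$. If $g>n_d$, we replace the grid by the explicit ranks of all points, at most $\log(gM)+1$ bits each, and declare every point of a box eligible. In both cases the maximum of a box is its heaviest eligible candidate, which we find in constant time.

For $j>1$ we use heap selection, as in~\cite{JLS}. Define an implicit tree whose root is the maximum $p$ of $R$. Partition $R\setminus\{p\}$ into at most $2d$ boxes, and build the subtrees from them recursively. Prune every node, with its subtree, that is not eligible for the original box $R$. The remaining tree is heap-ordered, the children of a node can be generated in constant time, and any two nodes can be compared in constant time. It contains the $k$ heaviest points of $R$, since their ancestors are also among the $k$ heaviest. Sorting siblings and using first-child and next-sibling links makes it a binary heap. Frederickson's algorithm~\cite{Fred} finds the $j$-th largest element of a binary heap in $\Oh(j)$ time, and a traversal from the root then reports the heavier ones.
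\end{proof}

\section{Exposed Points and Clusters}\label{sec:clusters}

Fix an $m\times n$ grid with $m\ge2$, and let $\nu=mn$. Divide its columns into \emph{blocks} of width $b$, where $b$ divides $n$, and identify the blocks with their numbers $1,\dots,n/b$. This section concerns mutually visible points in different blocks.

For a point $p$, let $\beta^-(p)$ be the block of the nearest heavier point to its left in its row, or $0$ if there is none. Define $\beta^+(p)$ symmetrically, with default value $n/b+1$. We say that $p$ \emph{sees} every number in $[\beta^-(p)\dd\beta^+(p)]$ other than its own block. Mutually visible points in different blocks see each other's blocks.

\begin{definition}[exposed points, chains and runs]
A point is \emph{exposed} if $\beta^-(p)<\beta^+(p)$. Let $E$ be the set of exposed points, and $E_A$ the set of those in block $A$. A \emph{chain} is a maximal set of exposed points with the same row, block, $\beta^-$ and $\beta^+$. A \emph{run} is a nonempty set of consecutive points of a chain, in column order. A run sees whatever its points see.
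\end{definition}

\begin{lemma}\label{lem:chains}
The following statements hold.
\begin{enumerate}[(i)]
\item Every chain consists of consecutive exposed points of its row, and its weights are monotone.
\item There are $\Oh(\nu/b)$ chains.
\item Let $E$ be partitioned into runs, and let $A\in[0\dd n/b+1]$. Every value lies in the ranges of at most $2m$ runs that see $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Within one row and block, the exposed points are the prefix maxima and the suffix maxima. The heaviest of them forms a chain by itself. Along those to its right, the weights decrease, $\beta^-$ is the block itself, and $\beta^+$ does not increase. The left side is symmetric. This proves (i).

For (ii), fix a row and draw an arc from $A$ to $\beta^+(p)$ whenever a point $p$ of block $A$ has $\beta^+(p)>A$. Suppose that $p'$ lies in a block $A'$ with $A<A'<\beta^+(p)$. Then $p'$ is lighter than $p$, so $\beta^+(p')\le\beta^+(p)$. Hence the arcs do not cross, and there are $\Oh(n/b)$ distinct ones. The same holds for $\beta^-$. Every chain gives an arc, and every arc comes from at most two chains.

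For (iii), the points of one row that see $A$ from the left have decreasing weights, so their runs have disjoint ranges. The right side is symmetric.
\end{proof}

\begin{definition}[tangled runs]
Two runs $X,Y$ in different blocks are \emph{tangled} if each sees the block of the other and their ranges intersect. We write $X[Y]$ for the set of points of $X$ whose weights lie in the range of $Y$.
\end{definition}

\begin{observation}\label{obs:tangled}
If $E$ is partitioned into $t$ runs, then a point of a run $X$ belongs to $X[Y]$ for at most $2m$ runs $Y$ tangled with $X$, and there are at most $2mt$ tangled pairs.
\end{observation}
\begin{proof}
The first claim follows from Lemma~\ref{lem:chains}(iii). It implies the second, because in a tangled pair the heaviest point of one run lies in the range of the other.
\end{proof}

We now cover almost all of the interleaving between tangled runs by clusters. For integers $s\ge1$ and $H\ge1$, put
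\[
 K=m^3,\qquad T=1+s\lceil\log(H+1)\rceil,
\]
and let $b(H)$ be the least power of two that is at least $m^4H^4K^{2T}$. Note that $\log b(H)=\Theta(s\log m\log H)$.

\begin{lemma}[clustering]\label{lem:cluster}
Suppose that $H\ge\log\nu$ and $b=b(H)$. There are a partition of $E$ into $\Oh(\nu/(mH^3))$ runs, a partition of each $E_A$ into \emph{atoms}, and a family of subsets of $E$ called \emph{clusters}, such that:
\begin{enumerate}
\item[(C1)] Atoms and clusters are unions of runs. The atoms of one block have disjoint ranges, and every atom is contained in some cluster.
\item[(C2)] Every cluster meets at most $K^{s+2}$ blocks, and every run lies in at most $2(H+1)$ clusters. The sizes of the clusters sum to at most $|E|+\Oh(\nu/s)$.
\item[(C3)] Call a tangled pair \emph{uncovered} if no cluster contains both runs. The sum of $\min\{|X[Y]|,|Y[X]|\}$ over the uncovered pairs is $\Oh(\nu/m)$.
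\end{enumerate}
\end{lemma}

The idea is to let each point select a dyadic interval of weights around its own. If two blocks have similar numbers of points at every scale, their nearby weights select a common interval. If they do not, one of them has so few points there that we can afford to leave these uncovered.

\begin{proof}
Replace the weights by integers in $[0\dd2^H-1]$, preserving their order. The dyadic subintervals form a binary tree with depths $1,\dots,H+1$. For such an interval $J$, let $c_A(J)$ be the number of points of $E_A$ with weight in $J$. Let $J_\ell(p)$ be the interval of depth $\ell$ containing the weight of $p$. For $j\in[0\dd2T]$ and $p\in E_A$, define
\[
 \theta_j=m^2H^4K^j,\qquad \ell_j(p)=\min\{\ell: c_A(J_\ell(p))\le\theta_j\}.
\]
Thus $\ell_0(p)\ge\dots\ge\ell_{2T}(p)$ and $\theta_{2T}\le b/m^2$.

\paragraph{Atoms and runs.}
Two points of $E_A$ belong to the same atom if they have the same interval $J_{\ell_0(p)}(p)$, which we call the interval of the atom. These are maximal dyadic intervals with $c_A\le\theta_0$, so they are disjoint. Each is the root or a child of an interval with $c_A>\theta_0$. Hence a block has at most $1+2Hmb/\theta_0=\Oh(b/(mH^3))$ atoms.

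The runs are the nonempty intersections of chains with atoms. The exposed points of one row and block first increase and then decrease, so they enter each atom at most twice. With Lemma~\ref{lem:chains}(ii), this gives $\Oh(\nu/(mH^3))$ runs.

\paragraph{Selecting intervals.}
Every nonempty interval $W$ of positive integers has a unique element divisible by the highest power of two. Denote it by $\peak(W)$. For $r\in[0\dd T]$, define the nested windows
\[
 W_r(p)=[\ell_{T+r}(p)\dd\ell_{T-r}(p)].
\]
Choose one $r\in[1\dd T-1]$ uniformly at random. The point $p$ \emph{selects} $J_{\peak(W)}(p)$ for every interval $W$ with $W_r(p)\subseteq W\subseteq W_{r+1}(p)$. Let $E_{A,J}$ be the set of points of $E_A$ that select $J$. It is a union of atoms, and if it is nonempty then $c_A(J)\le\theta_{2T}$.

Let $\gamma_r(p)$ be the exponent of $2$ in $\peak(W_r(p))$. A selected depth other than $\peak(W_r(p))$ has an exponent $e$ with $\gamma_r(p)<e\le\gamma_{r+1}(p)$, and it is the nearest multiple of $2^e$ on one of the two sides of $W_r(p)$. So $p$ selects at least one and at most $1+2(\gamma_{r+1}(p)-\gamma_r(p))$ intervals. These differences sum over $r$ to at most $\log(H+1)$. Hence $p$ selects at most $1+2/s$ intervals in expectation.

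Applied to the partition into chains, Observation~\ref{obs:tangled} shows that there are $\Oh(m\nu/b)$ ordered tangled pairs of chains $(C,C')$. Write $A(C')$ for the block of $C'$. By Markov's inequality, applied to the two nonnegative quantities below, we can fix $r$ so that
\begin{equation}\label{eq:markov}
 \sum_{A,J}|E_{A,J}|-|E|=\Oh(\nu/s),
 \qquad
 \sum_{(C,C')}\sum_J|E_{A(C'),J}|=\Oh(m^2\nu).
\end{equation}

\paragraph{Forming clusters.}
For an offset $a\in[0\dd s-1]$, the \emph{bands} are the intervals $[a+is\dd a+(i+1)s]$ with $i\in\mathbb Z$. A nonempty set $E_{A,J}$ belongs to the one or two bands containing $\lfloor\log_K|E_{A,J}|\rfloor$. Choose $a$ so that the sets belonging to two bands account for at most a $1/s$ fraction of the total size. Sets whose sizes differ by a factor of at most $K$ share a band, and sizes within a band differ by a factor of less than $K^{s+1}$.

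For every $J$ and every band, list the sets $E_{A,J}$ of that band in order of $A$. Cut this sequence into groups of $K^{s+2}$ sets, the last possibly smaller. The union of each group is a cluster. Properties (C1) and (C2) now follow from the construction and~\eqref{eq:markov}.

\paragraph{Uncovered pairs.}
Let $X\subseteq E_A$ and $Y\subseteq E_{A'}$ be an uncovered pair. Their chains $C$ and $C'$ are tangled, and the intervals of their atoms intersect and are therefore nested. In the first applicable case below we \emph{blame} one of the runs. Up to symmetry it is $X$, and we then charge one unit to each point of $X[Y]$. We show that each case incurs a total charge of $\Oh(\nu/m)$.

\emph{Case 1: one of the chains, say $C$, has at most $\theta_{2T}$ points.}
Blame $X$. Such chains contain $\Oh(\theta_{2T}\nu/b)=\Oh(\nu/m^2)$ points in total, and by Observation~\ref{obs:tangled} each is charged at most $2m$ times.

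\emph{Case 2: some dyadic $J$ containing the intervals of both atoms has, say, $c_{A'}(J)>Kc_A(J)$.}
Blame $X$. Fix $(C,C')$. The maximal intervals satisfying this inequality are disjoint, so together they contain at most $mb/K$ points of $E_A$. The runs of $C'$ have disjoint ranges, so they charge each point of $C$ at most once. Summing over $(C,C')$ gives $\Oh(m\nu/b)\cdot mb/K=\Oh(\nu/m)$.

Suppose that neither case applies. We claim that $X$ and $Y$ select a common interval. Take $p\in X$ and $q\in Y$, and let $\ell^*=\min\{\ell_0(p),\ell_0(q)\}$. At every depth up to $\ell^*$, the intervals of $p$ and $q$ coincide, and their two counts differ by a factor of at most $K$. This implies
\[
 \ell_{j+1}(q)\le\ell_j(p)\qquad\text{for all }j<2T.
\]
Indeed, if $\ell_j(p)\le\ell^*$, then the count for $A'$ at depth $\ell_j(p)$ is at most $K\theta_j=\theta_{j+1}$. Otherwise $\ell_{j+1}(q)\le\ell_0(q)=\ell^*<\ell_j(p)$. The same holds with $p$ and $q$ exchanged. Consequently, $W_i(p)\subseteq W_{i+1}(q)$ and $W_i(q)\subseteq W_{i+1}(p)$ for all $i<T$. Both $W_r(p)$ and $W_r(q)$ contain $W_{r-1}(p)$, so their union $W$ is an interval. It lies in $W_{r+1}(p)\cap W_{r+1}(q)$. Thus both points select the depth $\peak(W)\le\ell^*$, and hence the same interval $J$.

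\emph{Case 3: the sizes of $E_{A,J}$ and $E_{A',J}$ are far apart, say $|E_{A',J}|>K|E_{A,J}|$.}
Blame $X$. For fixed $(C,C')$, at most $\sum_J|E_{A',J}|/K$ points are charged, each once. By~\eqref{eq:markov}, the total is $\Oh(m^2\nu/K)=\Oh(\nu/m)$.

\emph{Case 4: otherwise.}
The sets $E_{A,J}$ and $E_{A',J}$ share a band, and lie in different groups of its sequence. Say that $A<A'$, and blame $X$. Let $Q$ be the cluster formed by the group of $E_{A,J}$. This group is not last, so it has $K^{s+2}$ sets, each of size at most $|Q|/K$. The first block $A''$ of the next group satisfies $A<A''\le A'$, so $C$ sees $A''$. Since $|C|>\theta_{2T}\ge c_A(J)$, the range of $C$ meets $J$ without being contained in it, and so contains an endpoint of $J$. By Lemma~\ref{lem:chains}(iii), at most $4m$ chains have these two properties for a given $Q$. Each has at most $|Q|/K$ points in $Q$. Altogether the runs blamed in this case contain at most $\sum_Q4m|Q|/K=\Oh(\nu/m^2)$ points, each charged at most $2m$ times. This proves (C3).
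\end{proof}

Properties (C1)--(C3) survive any further splitting of the runs. For (C3), pieces of $X$ and $Y$ can form an uncovered pair only if $X$ and $Y$ do, and $\sum_{X',Y'}|X'[Y']|\le|X[Y]|$, where the sum is over their pieces.

\section{Comparing Mutually Visible Pairs}\label{sec:compare}

We now prove Theorem~\ref{thm:compare}. By adding empty cells, we may assume that $n$ is a power of two and that $m$ exceeds a sufficiently large constant. Let
\[
 \nu=mn,\qquad\mu=\log m,\qquad s=\lceil\mu^{1/3}\rceil,\qquad F=2^{\lceil\mu^{2/3}\log\mu\rceil}.
\]
If $n\le F$, we store the rank of every point in $\lceil\log(mF)\rceil$ bits, together with a bit vector of occupied cells, and we are done. Assume that $n>F$.

\subsection{Local Primitives}

We use two primitives, both constructed in Section~\ref{sec:primitives}. The first turns integer labels that are already stored into ranks. The \emph{width} of a run of labelled points is its largest label minus its smallest label, plus one.

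\begin{lemma}[ranking]\label{lem:rank}
Let $L$ be a set of at most $2^H$ points with $H$-bit labels, where $H=\Oh(\log N)$. Let $L$ be partitioned into $t$ runs of total width $U$. Suppose that the runs are grouped into \emph{parts} such that labels strictly increase with weight within each part, and every value lies in the ranges of at most $c$ parts. There is a structure of
\[
 \Oh\bigl(|L|\log(2c)+|L|\log\log(4+U/|L|)+tH\bigr)
\]
bits that, given the run and the label of a point, returns its rank in $L$ in $\Oh(1)$ time.
\end{lemma}

The second primitive is a short code with no guarantee on the decoding time. A \emph{rule of degree $D\ge1$} on a set of points $P$ assigns to every $S\subseteq P$ and $q\in S$ a set $\Gamma(S,q)\subseteq S$ of at most $D$ points, depending only on positions. An order of deleting the points of $P$ is \emph{admissible} if, whenever $q$ is deleted from the current set $S$, no point of $\Gamma(S,q)$ is lighter than $q$.

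\begin{lemma}[peeling]\label{lem:peel}
For every rule of degree $D$ on $P$ and every $P_0\subseteq P$, some admissible order can be encoded in $\lceil|P\setminus P_0|\log D\rceil+2|P|$ bits. The decoder needs to know the rule, the positions of the points of $P$ and $P_0$, and the order of $P_0$ by weight.
\end{lemma}

\subsection{The Baseline Structure}\label{sec:baseline}

We first reduce every comparison between distant points to computing two ranks in one of a collection of lists. The ranks themselves, and the comparisons between nearby points, are handled in Section~\ref{sec:full}.

\paragraph{Stages.}
Let $b_0=n$, and define
\[
 H_t=\lceil\log(mb_{t-1})\rceil,\quad b_t=\min\{b_{t-1},b(H_t)\}\quad(t=1,2),
 \qquad H_3=H_2,\quad b_3=F.
\]
A \emph{$t$-block} is an aligned interval of $b_t$ columns. \emph{Stage $t$} treats each $(t-1)$-block as a separate grid, divided into $t$-blocks. It is omitted if $b_t=b_{t-1}$. There are two regimes.
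\begin{itemize}
\item The grid is \emph{thick} if $\log\log\nu\le\mu^2$. Then $H_2=\Oh(\mu^4)$ and $\log b_2=\Oh(\mu^{4/3}\log\mu)$. We use stages $1$, $2$ and $3$. Stage $3$ is present, as $b_2>F$.
\item Otherwise the grid is \emph{thin}. Then $H_2=\Oh((\log\log\nu)^2)$ and $\log b_2=\Oh(\mu^{4/3}\log\log\log\nu)=o(\log\log\nu)$. We use only stages $1$ and $2$, and both are present.
\end{itemize}
The last stage used, its blocks and its runs are called \emph{final}.

In stages $1$ and $2$, we apply Lemma~\ref{lem:cluster} to each grid with $H=H_t$. In stage $3$, the runs are the chains, every nonempty $E_A$ is one atom, and all exposed points of a grid form one cluster.

A point exposed in one stage is exposed in all later ones. Moreover, whether it was exposed in the preceding stage is determined by its current $\beta^-$ and $\beta^+$: one of them must have its default value. Going through the stages in order, we split the runs wherever a run of the preceding stage begins. Afterwards every run is either contained in a run of the preceding stage or disjoint from all of them, and we have added at most one run per earlier run. Stage $t\le2$ still has $\Oh(\nu/(mH_t^3))$ runs. Stage $3$ has $\Oh(\nu/F+\nu/(mH_2^3))=\Oh(\nu/H_3^3)$ runs.

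\paragraph{Trees on clusters.}
For each cluster $Q$, build an $F$-ary tree whose leaves are the blocks meeting $Q$, by repeatedly grouping $F$ consecutive nodes. In stages $1$ and $2$ there are at most $K^{s+2}$ leaves, and in stage $3$ at most $b_2$. Hence all trees have at most
\[
 h=\Oh(\mu^{2/3})
\]
levels. For a node $u$, let $\Span(u)$ be the interval of blocks from its first leaf to its last. Let $O_u$ consist of the points of $Q$ that lie in $\Span(u)$ and see a number outside it. The \emph{list} of $u$ is $L_u=O_u$ if $u$ is a leaf, and $L_u=\bigcup_vO_v$, over the children $v$ of $u$, otherwise.

Every list is a union of runs, and the list of the leaf $A$ is $Q\cap E_A$. Since $O_u\subseteq L_u$, the nodes whose lists contain a point form a path going up from its leaf. The top of this path is the \emph{origin} of the point in $Q$. Every run of $O_v$ sees one of the two numbers adjacent to $\Span(v)$, so Lemma~\ref{lem:chains}(iii) gives the following.

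\begin{observation}\label{obs:ply}
Every value lies in the ranges of at most $4mF$ runs of any one list.
\end{observation}

\paragraph{Stored structures.}
Every final block has bit vectors, in row-major order, marking its occupied cells, its exposed points, and the first points of its runs. Every final run stores whether it increases or decreases. For each earlier stage it also stores the run containing it, if any, and its offset there. By Lemma~\ref{lem:chains}(i), we can thus find in constant time the run of an exposed point in any stage, and its rank in that run. For each run and each cluster containing it, we store the number of its leaf and its index in each list containing it.

In stages $1$ and $2$, every run also stores its range, expressed by ranks within the grid of that stage. A dictionary holds all tangled pairs. If a cluster contains both runs, the entry points to their records for that cluster. For an uncovered pair with $|X[Y]|\le|Y[X]|$, the entry points to a \emph{direct merge}. This stores where $X[Y]$ and $Y[X]$ begin and end within $X$ and $Y$, and an Elias--Fano sequence giving the number of lighter points of $Y[X]$ for each point of $X[Y]$. A point of $X\setminus X[Y]$ is lighter or heavier than all of $Y$, and we store how many are lighter. Thus the direct merge compares any point of $X$ with any point of $Y$.

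\paragraph{Query algorithm.}
Let $p$ and $q$ be mutually visible points in different final blocks, and let $t$ be the first stage that puts them in different blocks. They lie in the same grid of that stage, both are exposed, and their runs see each other's blocks.

Suppose that $t\le2$. If the ranges of the runs are disjoint, they decide the comparison. Otherwise the runs are tangled, and the dictionary supplies either a direct merge, which decides it, or a common cluster. If $t=3$, there is always a common cluster.

In the tree of this cluster, let $u$ be the lowest common ancestor of the two leaves. Its level is computed from the leaf numbers in constant time, as $F$ is a power of two. Each point sees the block of the other, which is outside the span of its own child of $u$. Hence $p,q\in L_u$, and it remains to compare their ranks in $L_u$.

\paragraph{Space analysis.}
All data of stages $2$ and $3$ and of the final blocks within one $1$-block are stored together, and refer to runs of stage $1$ by their numbers within that block. These data have size polynomial in $mb_1$. So pointers and counters belonging to stage $t$ take $\Oh(H_t)$ bits, and the pointers to all blocks take $\Oh(\nu)$ bits.

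A run of stage $t$ lies in $\Oh(H_th)=\Oh(H_t^2)$ lists. Since there are $\Oh(\nu/H_t^3)$ runs, a \emph{header} of $\Oh(H_t)$ bits for each run in each list costs $\Oh(\nu)$ bits in total. We will use this allowance again below. By Observation~\ref{obs:tangled}, the dictionaries and the counters of the direct merges cost $\Oh(mH_t)$ bits per run, which is also $\Oh(\nu)$.

The sequences in the direct merges have total length $\Oh(\nu/m)$ by (C3), and their universes sum to $\Oh(m\nu)$ by Observation~\ref{obs:tangled}. By Observation~\ref{obs:jensen} they take $\Oh((\nu/m)\log m)$ bits. Everything stored so far therefore takes $\Oh(\nu)$ bits.

\subsection{The Full Structure}\label{sec:full}

Storing the ranks in each list separately would cost about $\mu$ bits for every list containing a point. We now show how to pay this price essentially once.

\paragraph{Labels.}
For each atom, fix a cluster containing it, called its \emph{home}. An \emph{occurrence} is a pair $(p,Q)$, where $Q$ is a cluster of any stage and $p\in Q$. It is \emph{main} if $Q$ is the home of the atom of $p$ in that stage. It is \emph{inherited} if it is main and $p$ was exposed in an earlier stage. All other occurrences are \emph{fresh}.

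The \emph{label} of a fresh occurrence $(p,Q)$ is the rank of $p$ in the list of its origin in $Q$. The label of the first main occurrence of $p$ is its \emph{primary label}. Inherited occurrences use the primary label. Let $E^*$ be the set of points exposed in the final stage. There are $|E^*|$ primary labels and, by (C2), $\Oh(\nu/s)$ occurrences that are not main. So the number of labels to store is
\begin{equation}\label{eq:labels}
 z'=|E^*|+\Oh(\nu/s).
\end{equation}

Within a cluster, all points of a run are treated alike: their labels are ranks in one list, and form a monotone sequence. We store such a sequence as its minimum and an Elias--Fano encoding of the offsets from it. Primary labels are stored with the final runs, and every other label with its run and cluster. All labels have $\Oh(H_2)$ bits, since a cluster of stage $1$ has at most $mb_1K^{s+2}\le mb_1^2$ points. The minima therefore fit in the headers.

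The sizes of all lists sum to $\Oh(h\nu)$. A run labelled by ranks in $L_u$ has width equal to the number of points of $L_u$ in its range. By Observation~\ref{obs:ply}, the total width of all freshly labelled runs, over all clusters, is
\begin{equation}\label{eq:width}
 U_0=\Oh(mFh\nu).
\end{equation}
Splitting runs into final runs does not increase the total width. By Observation~\ref{obs:jensen}, and since $z'=\Oh(\nu)$, the labels take at most
\begin{align*}
 z'\log(1+U_0/z')+\Oh(\nu)
 &\le z'\mu+z'\log\bigl(1+U_0/(mz')\bigr)+\Oh(\nu)\\
 &\le z'\mu+\Oh(\nu\log(Fh))
\end{align*}
bits. By~\eqref{eq:labels}, this is $|E^*|\mu+\Oh(\nu\rho(m))$.

\paragraph{Ranking structures.}
We apply Lemma~\ref{lem:rank} to every nonempty list $L_u$ of every stage $t$, with $H=\Oh(H_t)$ and the following parts.

Fresh occurrences are grouped by origin. Their origins lie on the path from $u$ to the root, so there are at most $h$ such parts. Inherited occurrences are grouped by the stage $t'<t$ of their primary label, their atom in that stage, and their origin in the home of that atom. The whole list lies in one $t'$-block, whose atoms have disjoint ranges. The points of one atom share a leaf in its home, so they have at most $h$ origins. Hence every value lies in the ranges of at most $3h$ parts. Within a part, the labels are ranks in the same list, so they increase with weight.

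A stored label is used in at most $3h$ lists, and a run with inherited labels is a piece of the run that first received them. Thus the widths of the runs in all lists sum to at most $3hU_0$. By~\eqref{eq:width} and Observation~\ref{obs:jensen}, all ranking structures take
\[
 \Oh\bigl(h\nu\log h+h\nu\log\log(mFh)+\nu\bigr)=\Oh(\nu\rho(m))
\]
bits. To find the rank of a point in a list, we read its label and make one query to the ranking structure. This completes the query algorithm of Section~\ref{sec:baseline} in constant time. It remains to compare points in the same final block $A$.

\paragraph{Final blocks of a thick grid.}
The block has $mF$ cells. Every point that is not exposed stores its rank in the block, in $\mu+\Oh(\log F)$ bits. A bit vector marks the exposed points in the sorted order of the block. Since $E_A$ is the list of a leaf in stage $3$, we can compute the rank of an exposed point in $E_A$, and one select query converts it into its rank in the block.

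\paragraph{Final blocks of a thin grid.}
We build one more ranking structure, for $E_A$ with the primary labels. Its parts are formed by stage, atom and origin, as for inherited occurrences, and the space bound above is unaffected. We then apply Lemma~\ref{lem:peel} to the points of the block, with $P_0=E_A$. The set $\Gamma(S,q)$ contains, from every row, the point of $S$ in the column of $q$ and the nearest points of $S$ strictly to the left and strictly to the right of that column, whenever these exist. The degree is $3m$. The code thus takes $\mu$ bits per point that is not exposed, plus $\Oh(1)$ bits per cell.

Let $p$ and $q$ be mutually visible, with $p$ lighter. As long as both remain, $\Gamma(S,q)$ contains either $p$ or a point of the row of $p$ strictly between their columns. Such a point is lighter than $p$. Hence every admissible order deletes $p$ before $q$, and the order decides the comparison.

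Concatenate the bit vectors of the block, the directions and primary labels of its runs, the ranking structure for $E_A$, and the peeling code. This record determines the order of $E_A$, and therefore the admissible order. Its length is $\Oh(mb_2H_2)=(\log\nu)^{o(1)}$ bits. One table of $\nu^{o(1)}$ bits, indexed by a record and two cells of a block, answers the comparison in constant time.

\paragraph{Space analysis.}
The labels contribute $|E^*|\mu$ bits to the leading term, and the final blocks contribute $(z-|E^*|)\mu$. Everything else takes $\Oh(\nu\rho(m))$ bits. This proves Theorem~\ref{thm:compare}, and with it Theorem~\ref{thm:main}.

\section{Construction of Local Primitives}\label{sec:primitives}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Associate with each run the interval from its smallest to its largest label. Split every part into \emph{pieces}, according to the connected components of the intersection graph of these intervals. There are at most $t$ pieces, and the pieces of one part have disjoint ranges. The labels of a piece $Z$ lie in an interval whose length $U_Z$ is at most the total width of its runs, so $\sum_ZU_Z\le U$. Every run stores a pointer to its piece.

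\paragraph{First layer.}
Each piece $Z$ stores its smallest label, and the structure of Lemma~\ref{lem:mmph} for the offsets of its labels. This maps the label of a point to its rank in $Z$. By Observation~\ref{obs:jensen}, the total space is $\Oh(|L|\log\log(4+U/|L|)+tH)$.

\paragraph{Second layer.}
Each piece stores the increasing sequence of the ranks of its points in $L$, as a minimum and an Elias--Fano encoding of the offsets. The universe of this sequence is bounded by the number of points of $L$ in the range of the piece. These numbers sum to at most $c|L|$, so the total space is $\Oh(|L|\log(2c)+tH)$.

A query uses the answer of the first layer as an index into the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Maintain the set $S$ of remaining points and a stack, and repeat the following until $S$ is empty.
\begin{itemize}
\item If the stack is empty, push the lightest point of $P_0\cap S$. If there is none, push the lexicographically first point of $S$.
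\item Otherwise let $q$ be the top of the stack. If $\Gamma(S,q)$ contains a point lighter than $q$, push one such point and record its index in the lexicographic order of $\Gamma(S,q)$. If it does not, pop $q$ and delete it from $S$.
\end{itemize}
Weights decrease towards the top of the stack, so every point is pushed and popped exactly once. The deletion order is admissible by construction. A point pushed onto a nonempty stack is lighter than the bottom point, and so does not belong to $P_0$. Hence at most $|P\setminus P_0|$ indices are recorded, and we write them as one number in base $D$. Another $2|P|$ bits distinguish pushes from pops. The decoder replays the process.
\end{proof}

\section{The Effective Entropy}\label{sec:entropy}

Theorem~\ref{thm:entropy} follows from the next two lemmas, since $\lambda=n_d$ when $k=1$. Throughout, let $a_i=\lceil n_i/\lambda\rceil$ and $V=\prod_ia_i\le k$. Note that $\lambda\le n_d$.

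\begin{lemma}
Sorted top-$k$ queries can be encoded in $N\log(N/\lambda)+\Oh(N)$ bits, and RMQ in $\lceil N\log M\rceil+3N$ bits.
\end{lemma}
\begin{proof}
Let $\bbox(p,q)$ be the smallest box containing $p$ and $q$. We apply Lemma~\ref{lem:peel} to all points, with $P_0=\emptyset$ and
\[
 \Gamma(S,q)=\{p\in S\setminus\{q\}:|S\cap\bbox(p,q)|\le k+1\}.
\]
For $k=1$ and $d=2$, this is the adjacency relation of~\cite{BBD}.

Let $q$ be one of the $k$ heaviest points of a box $R$. Suppose that a lighter point of $R$ remains when $q$ is deleted, and choose such a point $p$ with $\bbox(p,q)$ minimal. Every other remaining point of this box, apart from $q$, is heavier than $q$, and there are at most $k-1$ of those. So $p\in\Gamma(S,q)$, which contradicts admissibility. Therefore the $k$ heaviest points of $R$ are the last to be deleted from $R$, in increasing order of weight. The deletion order thus answers all queries.

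It remains to bound the degree. For $k=1$, each row contributes at most one point on each side of $q$, so the degree is at most $2M$. For general $k$ we show that it is $\Oh(N/\lambda)$. This is trivial if $\lambda=1$. Otherwise the minimality of $\lambda$ gives $k<\prod_i\lceil n_i/(\lambda-1)\rceil\le2^dV$.

Consider one of the $2^d$ closed orthants with apex $q$. Starting at $q$, cover its intersection with the array by tiles of shape $a_1\times\dots\times a_d$, using $\min\{n_i,\lambda\}$ tiles along axis $i$. There are at most $2^dN/V$ tiles. Let $I=\{i:n_i\ge\lambda\}$. Then $d\in I$, and $a_i=1$ for $i\notin I$. Partition the tiles into \emph{diagonals}, along which all tile coordinates in $I$ increase by one at each step and the others stay fixed. A diagonal begins at a tile that is first along some axis of $I$, so there are $\Oh(N/(V\lambda))$ diagonals.

If $p$ lies in a tile, then $\bbox(p,q)$ contains all earlier tiles of its diagonal. By considering the last tile that meets $\Gamma(S,q)$, we see that a diagonal contains at most $k+1+V=\Oh(V)$ points of $\Gamma(S,q)$. The degree is therefore $\Oh(N/\lambda)$.
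\end{proof}

\begin{lemma}
Sorted top-$k$ queries have effective entropy at least $N\log(N/\lambda)-\Oh(N)$.
\end{lemma}
\begin{proof}
We construct a graph $G$ on the points such that the queries distinguish all its acyclic orientations, and then count these orientations.

\paragraph{The graph.}
Split axis $i$ into $t_i=\min\{n_i,2\lambda\}$ intervals whose lengths differ by at most one. This partitions the array into tiles. The size of every tile is within a factor $2^d$ of $N/\prod_it_i$, and is at most
\[
 \prod_i\frac{a_i+1}{2}\le\frac{V+1}{2}\le\frac{k+1}{2}.
\]
Here we used $(x+1)(y+1)\le2(xy+1)$ for $x,y\ge1$.

Index the tiles by $x\in\prod_i[0\dd t_i-1]$, and let $u_i=t_i-1-x_i$ and $\phi(x)=\sum_i(u_i-x_i)$. Tiles $x$ and $y$ are \emph{partners} if they are comparable coordinatewise and $\phi(x)=-\phi(y)$. In particular, a tile with $\phi=0$ is its own partner. Two distinct points are adjacent in $G$ if their tiles are equal or are partners.

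Edges join only tiles with the same $|\phi|$. So every acyclic orientation of $G$ is induced by weights in which tiles with larger $|\phi|$ are heavier. For such weights, consider the smallest box containing two partners. Since $\phi$ strictly decreases in each coordinate, all its other tiles have smaller $|\phi|$. The points of the two partners are therefore the heaviest in the box. There are at most $k+1$ of them, so the sorted top-$k$ answer reveals their order. Querying a single tile likewise reveals its order. Thus distinct orientations give distinct answers.

\paragraph{Counting orientations.}
We use the known bound in terms of degrees~\cite{GKKS}, whose proof is short. Insert the vertices one by one. If a vertex has $j$ earlier neighbours, every acyclic orientation built so far has at least $j+1$ extensions, obtained by inserting the vertex into a topological order. In a random insertion order, $j$ is uniform in $[0\dd\deg p]$ for the vertex $p$. Hence the logarithm of the number of acyclic orientations is at least
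\begin{equation}\label{eq:acyclic}
 \sum_p\frac{\log((\deg p+1)!)}{\deg p+1}\ge\sum_p\log(\deg p+1)-N\log e.
\end{equation}

\paragraph{Degrees.}
Consider a tile $x$ with $f=\phi(x)\ge0$; the other tiles are symmetric. Its partners are the tiles $x+\delta$ with $0\le\delta_i\le u_i$ and $\sum_i\delta_i=f$. Their number is the coefficient $\pi_f$ of $\xi^f$ in $\prod_i(1+\xi+\dots+\xi^{u_i})$. The coefficients of this polynomial are symmetric and unimodal~\cite{BTK}. Let $g=\min\{f,x_d,u_d\}$. Then $g\le f\le\sum_iu_i-g$, so $\pi_f\ge\pi_g$.

To obtain a vector $\delta$ with sum $g$, we may choose any $\delta_i\le\min\{u_i,\lfloor g/d\rfloor\}$ for $i<d$, and let $\delta_d$ be the remainder. Since $u_i+1\le t_d$ and $g+1\le t_d$, this gives
\[
 \pi_f\ge\prod_{i<d}\min\Bigl\{u_i+1,\frac{g+1}{d}\Bigr\}\ge\prod_{i<d}\frac{(u_i+1)(g+1)}{d\,t_d}.
\]
Multiplying by the minimum tile size, we obtain for every point $p$ of the tile
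\[
 \log(\deg p+1)\ge\log\frac{N}{t_d}-\sum_{i<d}\log\frac{t_i}{u_i+1}-(d-1)\log\frac{t_d}{g+1}-\Oh(1).
\]
Along a line of tiles parallel to axis $i$, the quantity $u_i$ takes each value at most once. Along a line parallel to the last axis, $g$ takes each value $\Oh(1)$ times. As $\sum_{j=1}^t\log(t/j)=\Oh(t)$ and all tiles have comparable sizes, the subtracted terms sum to $\Oh(N)$ over all points. The lemma follows from~\eqref{eq:acyclic} and $t_d\le2\lambda$.
\end{proof}

\end{document}
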